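# One entropy bound for weak and strong gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

It has been proposed that a single holographic inequality, the causal entropy bound, contains both the Bekenstein and Hubble bounds for any equation of state. We point out that the first implication fails, and show that a known local bound on the gradient of the entropy current can do the job instead. Together with the dominant energy condition, it yields $S\le 2\pi RE$ for an isolated system on a smooth light cone, with $E$ a quasi-local energy or the Bondi energy. No symmetry or weak-field approximation is used. The coefficient $2\pi$ is optimal. It drops to $4\pi/3$, again optimally, for spherical systems with $R\ge 4GE$. The same local bound gives a sharp Hubble bound on inhomogeneous slices. We close with applications to super-horizon regions and dark energy.

## I. Background and Aims

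Holography suggests that gravity limits the entropy of any physical system [1]. Since the work of Fischler and Susskind [2], much effort has gone into stating that limit for a cosmological region. Two candidates recur. For a region of size $R$, volume $V$ and energy $E$, in a universe with Hubble rate $H$, they are the Bekenstein bound [3] and the Hubble bound [4]:

$$S\lesssim RE\quad (HR<1),\qquad\qquad S\lesssim \frac{HV}{G}\quad (HR>1).\tag{1}$$

Verlinde [5] tied the two together for a closed universe filled with radiation. Medved [6] sought to remove the restriction on the matter by starting from the sub-extensive bound of Brustein, Foffa and Veneziano [7]. This is a form of the causal entropy bound [8],

$$S\lesssim\sqrt{VE/G}.\tag{2}$$

The main claim of [6] is that (2) implies both halves of (1).

A separate line of work describes entropy by a current $s^a$. Flanagan, Marolf and Wald [9] derived the covariant bound $S\le A/4G$ from local conditions on this current. Bousso, Flanagan and Marolf [10] simplified the conditions. They also obtained $S\le\pi Ex$ for an isolated system of width $x$, a result that Bousso had deduced from the generalized covariant bound [11].

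These derivations of the Bekenstein bound require weak gravity. The field-theoretic versions [12,13] are likewise set in a fixed background. Pesci [14] has argued for the bound at any strength of gravity, but for fluids in local equilibrium and in spacetimes where radius and energy are already unambiguous. Indeed, it is noted in [9] that the very meaning of $R$ and $E$ is unclear in a general curved spacetime.

Our aim is to derive both halves of (1) from one hypothesis, with optimal coefficients and without assuming any symmetry. The principal new result is Theorem 1, which supplies definitions of $R$ and $E$ and proves the Bekenstein bound for them to all orders in $G$.

[Conventions: spacetime is four-dimensional, with signature $(-,+,+,+)$ and $\hbar=c=k_B=1$. Einstein's equation holds, and $T_{ab}$ includes any cosmological constant. Throughout, $T_{ab}$ obeys the dominant energy condition and $s^a$ is future-directed and causal wherever it is nonzero. We write $T_{kk}=T_{ab}k^ak^b$. From here on the scale factor is called $a$.]

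## II. Critique and Replacement

In a flat universe the Friedmann equation gives

$$\sqrt{VE/G}\;\sim\;\frac{HV}{G}\;\sim\;\frac{RE}{HR}.\tag{3}$$

So (2) is just the Hubble bound, and for $HR<1$ it is weaker than the Bekenstein bound. This ordering was already noted in [8]. The argument of [6] substitutes a lower bound on $\sqrt V$ into (2), where an upper bound would be needed.

A counterexample is the flat universe with $p=\rho$ and entropy density $s=\eta H/G$, where $\eta$ is a small constant. Since $H\propto a^{-3}$, entropy is conserved and (2) holds at all times. Yet a comoving ball has

$$\frac{S}{RE}=\frac{8\pi\eta}{3HR}\to\infty .$$

The example also shows that a Bekenstein bound cannot be expected for arbitrary patches of a fluid. Some notion of isolation is needed.

We therefore replace (2) by the *gradient bound*

$$\left|k^ak^b\nabla_as_b\right|\le 2\pi\,T_{kk}\qquad\text{for null }k^a.\tag{4}$$

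This condition is due to [9], with the present coefficient taken from [10]. Those papers argue that it holds wherever a hydrodynamic description of entropy makes sense. Like (2), it is a hypothesis, and it makes no reference to an equation of state. We now establish four consequences.

***(i) The gradient bound implies the Bekenstein bound at any strength of gravity.***

Let $N$ be the part of a past or future light cone between its vertex and a smooth closed cross-section $B$. We assume that $N$ is smooth away from the vertex. Let $\lambda$ be an affine parameter that vanishes at the vertex, and put $k=d/d\lambda$. Let $\ell$ be the other null normal of a cross-section, with $k\cdot\ell=-2$. The expansions along $k$ and $\ell$ are $\theta$ and $\bar\theta$. The entropy crossing $N$ is

$$S=\int_N f\,d\lambda\,dA,\qquad f=|s_ak^a|.$$

We call $B$ *untrapped* if $\theta\ge0\ge\bar\theta$ on it. Its mean curvature vector then has length $\kappa=\sqrt{-\theta\bar\theta}$. With $A$ the area of $B$, define

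$$R=\sqrt{\frac{A}{4\pi}},\qquad E=\frac{R}{2G}\left[1-\frac{1}{16\pi A}\Big(\int_B\kappa\,dA\Big)^2\right].\tag{5}$$

Both quantities depend only on the geometry of $B$. The energy $E$ is related to the Hawking energy $E_H$ [15] by

$$E=E_H+\frac{R}{32\pi G}\int_B(\kappa-\langle\kappa\rangle)^2\,dA,$$

where $\langle\kappa\rangle$ is the average of $\kappa$ over $B$. Thus $E=E_H$ when $\kappa$ is constant, and $E$ is the Misner–Sharp energy for a sphere of symmetry.

**Theorem 1.** *Suppose that (4) holds for the tangents to the generators of $N$, that $B$ is untrapped, and that the system is isolated in the sense that $f=0$ on $B$. Then*

$$S\le 2\pi RE=\frac{1}{4G}\left[A-\frac{1}{16\pi}\Big(\int_B\kappa\,dA\Big)^2\right].\tag{6}$$

*If also $\lambda\theta\ge1$ on $B$, then*

$$S\le\frac{4\pi}{3}RE.\tag{7}$$

*In spherical symmetry, the extra condition holds whenever $R\ge4GE$.*

In flat space $\lambda\theta=2$, so the extra condition excludes only strong focusing. The second form of (6) shows that the Bekenstein bound is the covariant bound with a mean-curvature term subtracted.

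The proof has three steps.

*Step 1: a bound along each generator.* Write the area element as $dA=r^2d\omega$, with $d\omega$ constant along the generators. Then $r=0$ at the vertex and $\theta=2r'/r$, where a prime denotes $d/d\lambda$. Define

$$\Theta=\theta-4Gf,\qquad \beta=\tfrac12\lambda\theta,\qquad \nu=\tfrac12\lambda\Theta,$$

and the continuous function

$$\Phi(\nu)=\begin{cases}1-\tfrac32\nu, & 0\le\nu\le\tfrac13,\\[2pt] \tfrac56-\nu, & \tfrac13\le\nu\le\tfrac12,\\[2pt] \tfrac23(1-\nu), & \tfrac12\le\nu\le1.\end{cases}$$

Note that $\Phi(\nu)\le1-\nu$. We claim that, if $\Theta\ge0$ on $B$, then

$$S\le\frac{1}{4G}\int_B\Phi(\nu)\,dA.\tag{8}$$

Raychaudhuri's equation gives $\theta'\le-\tfrac12\theta^2-8\pi GT_{kk}$, while (4) gives $-f'\le2\pi T_{kk}$. Hence

$$\Theta'\le-\tfrac12\theta^2,\qquad\text{or equivalently}\qquad\lambda\nu'\le\nu-\beta^2.\tag{9}$$

This is the mechanism behind the proofs in [10,16], and it is a hydrodynamic counterpart of quantum focusing [17].

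By (9), $\Theta$ decreases toward $B$, so $\nu\ge0$ along the whole generator. Raychaudhuri's equation also makes $r$ concave, so $\beta\le1$. Finally, $\beta-\nu=2G\lambda f\ge0$. Altogether,

$$0\le\nu\le\beta\le1.$$

Now set $W=r^2\Phi(\nu)$. On a branch where $\Phi=P-Q\nu$, with constants $P$ and $Q>0$, inequality (9) gives

$$\begin{aligned}\frac{\lambda}{r^2}\left(W'-4Gfr^2\right)&=2\beta(P-Q\nu)-Q\lambda\nu'-2(\beta-\nu)\\ &\ge Q\beta^2-2\beta(1-P+Q\nu)+(2-Q)\nu .\end{aligned}$$

On the three branches, the last expression equals

$$\begin{aligned}&\tfrac32(\beta-\nu)^2+\tfrac12\nu(1-3\nu) && \text{for } 0\le\nu\le\tfrac13,\\ &\left(\beta-\nu-\tfrac16\right)^2+\tfrac1{12}-\left(\nu-\tfrac13\right)^2 && \text{for } \tfrac13\le\nu\le\tfrac12,\\ &\tfrac23(1-\beta)(2\nu-\beta) && \text{for } \tfrac12\le\nu\le1.\end{aligned}$$

Each is non-negative on its range. The function $\Phi$ is the maximum of its three linear pieces. So $W$ is locally Lipschitz, and almost everywhere its derivative is that of an active branch. Therefore $W'\ge4Gfr^2$ almost everywhere. Since $W\to0$ at the vertex, integrating over $\lambda$ and $d\omega$ proves (8).

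*Step 2: a bound on the other expansion.* The quantity $\nu$ is unchanged if $\lambda$ is rescaled on each generator. We may therefore arrange that $\lambda=1$ on $B$, so that $\nu=\Theta/2$ there.

For the affine foliation $B_\lambda$, the cross-focusing equation is (see Sec. 2 of [18])

$$\bar\theta\,'+\theta\bar\theta=-2\mathcal K+2|\zeta|^2-2\,\mathrm{div}\,\zeta+8\pi G\,T_{ab}k^a\ell^b.$$

Here $\mathcal K$ is the Gauss curvature of $B_\lambda$ and $\zeta$ is its normal connection one-form. Each $B_\lambda$ is a topological sphere, so the Gauss–Bonnet theorem gives

$$\frac{d}{d\lambda}\int_{B_\lambda}\bar\theta\,dA=-8\pi+\int_{B_\lambda}\left(2|\zeta|^2+8\pi G\,T_{ab}k^a\ell^b\right)dA.\tag{10}$$

This is the monotonicity formula of Ludvigsen–Vickers and Bergqvist [19]. It was applied to light cones by Chruściel and Paetz [20].

The dominant energy condition makes the last integrand non-negative. Near the vertex, $\bar\theta=O(1/\lambda)$ and the area is $O(\lambda^2)$, so $\int\bar\theta\,dA\to0$. Integrating from $0$ to $1$, we find

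$$\int_B(-\bar\theta)\,dA\le8\pi.\tag{11}$$

*Step 3: combining the two.* Isolation means that $\Theta=\theta$ on $B$. By the Cauchy–Schwarz inequality and (11),

$$\Big(\int_B\kappa\,dA\Big)^2\le\int_B\theta\,dA\int_B(-\bar\theta)\,dA\le16\pi\int_B\nu\,dA.\tag{12}$$

Comparison with (5) yields

$$\frac1{4G}\int_B(1-\nu)\,dA\le2\pi RE.$$

Inserting $\Phi\le1-\nu$ into (8) now gives (6). If $\lambda\theta\ge1$ on $B$, then $\Phi=\tfrac23(1-\nu)$ there, and we obtain (7). In spherical symmetry $\nu$ is constant on $B$, and (12) reads $\nu\ge1-2GE/R$. So $R\ge4GE$ implies $\nu\ge\tfrac12$. ∎

Two remarks follow from the proof.

First, isolation was used only to identify $\Theta$ with $\theta$ on $B$. The theorem therefore holds without isolation if $\theta$ is replaced by $\Theta$ in the hypotheses and in $\kappa$.

Second, the result limits the entropy of a spacelike region. Let $\Omega$ be a spacelike ball with boundary $B$, such that $\Omega\cup N$ encloses a compact region of spacetime. For a past cone, the second law $\nabla_as^a\ge0$ gives $S(\Omega)\le S$. For a future cone, the same follows if entropy is conserved.

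***(ii) Neither coefficient in Theorem 1 can be lowered.***

Consider the Vaidya solution

$$ds^2=-F\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad F=1-\frac{2Gm(v)}{r},$$

with $m$ non-decreasing and initially zero. It obeys the dominant energy condition. Take the future cone of a central point in the flat region, out to $r=R$.

Along this cone $dr/dv=F/2$. We may thus prescribe $m$ as any non-decreasing function of $r$ that vanishes near $r=0$ and keeps $F>0$. The sphere $B$ is then untrapped, and $E=m(R)$. With $x=dr/d\lambda$, Einstein's and Raychaudhuri's equations give

$$d\ln x=-\frac{2G\,dm}{rF},\qquad 2\pi T_{kk}\,d\lambda=\frac{|dx|}{2Gr}.\tag{13}$$

In particular, $x\propto F$ across a thin shell. Choose

$$f(r)=\min\left\{\int_0^r\frac{|dx|}{2G\tilde r},\ \int_r^R\frac{|dx|}{2G\tilde r}\right\}.\tag{14}$$

This satisfies (4) along the generators, and it vanishes near the vertex and on $B$. It is the flux of a conserved null current $s_a=-\sigma(v)\,r^{-2}\nabla_av$, for a suitable $\sigma\ge0$. Thin shells and the corner in (14) can be smoothed with an arbitrarily small change in $S$.

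Place a thin shell at a small radius $\delta$, across which $F$ falls from $1$ to some $\epsilon\le\tfrac12$. Let $x_+$ be the value of $x$ just outside it. The shell contributes at least $x_+/2G\delta$ to the first integral in (14). For $r>\delta$, the second integral is at most $x_+/2G\delta$. Outside the shell, therefore, $f$ is given by the second integral. The mass of the shell vanishes as $\delta\to0$, and we take this limit in the two examples below.

In the first example, all the remaining mass lies in a thin shell just inside $B$. Between the shells, $x$ and $f$ are constant, and

$$\frac fx\to\frac{1-F(R)}{2GR}=\frac{E}{R^2}.$$

Hence $S=4\pi\int(f/x)\,r^2dr\to\tfrac{4\pi}{3}RE$. This saturates (7) for every value of $R/GE\ge4$.

In the second example, $F=\epsilon$ all the way from $\delta$ to $R$. With $n=(1-\epsilon)/\epsilon$, equations (13) and (14) give, in a convenient normalization,

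$$x=r^{-n},\qquad f=\frac{n}{2G(n+1)}\left(r^{-n-1}-R^{-n-1}\right).$$

It follows that

$$S\to\frac{\pi R^2}{G}\,\frac{n}{n+3}=\frac{2\pi RE}{1+2\epsilon}.$$

Letting $\epsilon\to0$ shows that the coefficient in (6) is optimal.

***(iii) The gradient bound implies the Hubble bound, without homogeneity or isotropy.***

Let $\Sigma$ be a connected spacelike slice with future unit normal $u^a$, induced metric $h_{ab}$ and scalar curvature $\mathcal R$. Define the local Hubble rate $H$ as one third of the trace of the extrinsic curvature. Put

$$\rho=T_{ab}u^au^b,\qquad p=\tfrac13h^{ab}T_{ab},\qquad s^a=s\,u^a+j^a,$$

with $j^a$ tangent to $\Sigma$. The matter need not be a perfect fluid, and it need not be at rest on $\Sigma$.

**Theorem 2.** *Let $\Sigma$ be closed, with $|H|\ge H_0>0$, and let (4) hold on $\Sigma$. If $H>0$, assume $\nabla_as^a=0$. If $H<0$, assume only $\nabla_as^a\ge0$. Then*

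$$S(\Sigma)\le\frac{\pi}{2H_0}\int_\Sigma(\rho+p)\,dV\le\frac{1}{16GH_0}\int_\Sigma\left(\mathcal R+6H^2\right)dV.\tag{15}$$

*In particular, if $H$ is constant and the average of $\mathcal R$ is at most $6H^2$, then*

$$S(\Sigma)\le\frac{3|H|V}{4G}.\tag{16}$$

*The same holds for a compact region with no net entropy flow through its boundary.*

To prove this, take $k=u+e$ and average over unit vectors $e$ tangent to $\Sigma$. The average of $k^ak^b$ is

$$u^au^b+\tfrac13h^{ab}=\tfrac43h^{ab}-g^{ab}.$$

Also $h^{ab}\nabla_as_b=3Hs+D_aj^a$, where $D$ is the connection on $\Sigma$. The average of (4) therefore gives

$$\left|4Hs+\tfrac43D_aj^a-\nabla_as^a\right|\le2\pi(\rho+p).\tag{17}$$

Under either assumption on $\nabla_as^a$, this implies

$$4H_0s+\tfrac43\,\mathrm{sgn}(H)\,D_aj^a\le2\pi(\rho+p).\tag{18}$$

Integration removes the divergence and proves the first inequality in (15). The second follows from $p\le\rho$ and the Hamiltonian constraint,

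$$16\pi G\rho=\mathcal R+6H^2-|\hat K|^2,$$

where $\hat K$ is the trace-free extrinsic curvature. Equation (16) is then immediate. ∎

In a closed Friedmann universe $\mathcal R=6/a^2$, so the condition for (16) is precisely $|H|a\ge1$. Theorem 2 thus extends the usual criterion for strong gravity to inhomogeneous slices.

The constants are again optimal. In a Friedmann universe with a conserved comoving current, isotropy makes (4) equivalent to its average,

$$2|H|s\le\pi(\rho+p).\tag{19}$$

(The closed dust case was examined in [21].) The flat universe with $p=\rho$ and $s=3H/8G$ saturates (19) and (15) at all times. A closed universe with $p=\rho$ saturates (16) if (19) is an equality when $Ha=1$.

***(iv) In a closed Friedmann universe, both halves of (1) hold for any equation of state.***

Here entropy is conserved, $p/\rho$ may vary with time, and $E=\rho V$ is the total energy. Equation (16) covers the phase $Ha\ge1$. Suppose that the universe has $Ha=1$ at a time $t_*$, and that (4) holds then. We claim that, for as long as it goes on expanding,

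$$S\le\sqrt2\,\pi\,aE.\tag{20}$$

To see this, use the Friedmann equation to write

$$U\equiv aE=\frac{3\pi}{4G}\,a^2\left(1+H^2a^2\right).$$

At $t_*$, equation (19) and $p\le\rho$ give $S\le\pi U_*$. The displayed formula gives $U\ge\tfrac12U_*(a/a_*)^2$. The condition $p\le\rho$ also makes $\rho a^6$ non-decreasing, so $U\ge U_*(a_*/a)^2$. Multiplying these two inequalities yields $U\ge U_*/\sqrt2$, which proves (20).

Equality holds at maximal expansion for a universe with $p=\rho$ that saturates (19) at $t_*$. That universe continues to obey (19) until it turns around, because $E/H\propto\sqrt{1+(Ha)^{-2}}$ increases.

For radiation, $U$ is constant and $\rho+p=\tfrac43\rho$. The same steps then give $S\le\tfrac{2\pi}{3}aE$, and $S\le HV/2G$ when $Ha\ge1$. These are exactly Verlinde's coefficients [5].

We can also address Verlinde's temperature bound $T\ge-\dot H/2\pi H$, which was left underived in [6]. If $\rho+p=Ts$, then (19) reads $T\ge2H/\pi$ during expansion. This implies the temperature bound whenever $-\dot H\le4H^2$. For spatial curvature $k_0=0,\pm1$, the Friedmann equations give

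$$-\dot H=\tfrac32\left(1+\frac p\rho\right)\left(H^2+\frac{k_0}{a^2}\right)-\frac{k_0}{a^2}.$$

The temperature bound therefore holds in flat and open universes for every $p\le\rho$. In a closed universe with $Ha\ge1$, it holds for $p\le\tfrac23\rho$. For stiffer matter $-\dot H\le5H^2$, so it holds with an extra factor $\tfrac45$ on the right.

## III. Implications and Limitations

We now apply these results to isolated bodies, to regions beyond the horizon, and to a universe with dark energy.

### A. Isolated Bodies

Quasi-local energy has many definitions, so it is useful to have a version of (6) in terms of the energy measured at infinity.

Suppose that a future cone extends smoothly to null infinity with $\theta>0$, and obeys the fall-off conditions of [20]. Normalize $\lambda$ so that the metrics of the sections, divided by $\lambda^2$, tend to the unit round metric. Let $d\omega$ be the area element of that metric. Then $r/\lambda\to1$, and

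$$\theta=\frac2\lambda-\frac{2c(\omega)}{\lambda^2}+o(\lambda^{-2}).$$

Equations (39) and (40) of [20], with the dominant energy condition, show that the Bondi energy in this frame satisfies

$$E_{\rm Bondi}\ge\frac{1}{8\pi G}\int c\,d\omega.\tag{21}$$

Let $B$ be any cross-section on which $f=0$, and assume (4) along the generators up to $B$. By concavity, $r(1-\beta)=r-\lambda r'$ is non-decreasing, and its limit is $c$. Let $R_{\max}$ be the largest value of $r$ on $B$. Equations (8) and (21) give

$$S\le\frac1{4G}\int r^2(1-\beta)\Big|_B\,d\omega\le\frac{R_{\max}}{4G}\int c\,d\omega\le2\pi R_{\max}E_{\rm Bondi}.\tag{22}$$

If $B$ is a level set of $r$, then $R_{\max}$ is its area radius. No condition on $\bar\theta$ is needed here. As before, $2\pi$ improves to $4\pi/3$ when $\lambda\theta\ge1$ on $B$.

For a ball in nearly flat space, this improves the bound of [10,11] by a factor of $2/3$, at the price of using the dominant energy condition. Their bound remains the stronger one for thin objects.

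### B. Super-Horizon Regions

The Hubble bound needs no isolation. Under the hypotheses of Theorem 2, let $\Omega$ be any region of $\Sigma$, and let $d$ be the distance from $\Omega$. Multiply (18) by $\phi=e^{-3H_0d/2}$ and integrate by parts. Since $|j|\le s$ and $|D\phi|\le\tfrac32H_0\phi$, we obtain

$$2H_0\int_\Sigma\phi\,s\,dV\le2\pi\int_\Sigma\phi\,(\rho+p)\,dV.$$

As $\phi=1$ on $\Omega$, it follows that

$$S(\Omega)\le\frac{\pi}{H_0}\int_\Sigma e^{-3H_0d/2}\,(\rho+p)\,dV.\tag{23}$$

The entropy of a region is thus controlled by the matter in and around it, with exponential suppression beyond a Hubble length. Only the combination $\rho+p$ appears, so vacuum energy adds nothing to this limit.

### C. Dark Energy

Vacuum energy can be subtracted from the Bekenstein bound as well. Suppose that

$$T_{ab}=T^{\rm m}_{ab}-\frac{\Lambda}{8\pi G}\,g_{ab},$$

where $\Lambda>0$ and $T^{\rm m}_{ab}$ obeys the dominant energy condition. Assume the hypotheses of Theorem 1 and $\Lambda R^2<3$.

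Step 1 is unchanged. In (10) we now have $8\pi G\,T_{ab}k^a\ell^b\ge2\Lambda$. By concavity of $r$, the area of $B_\lambda$ is at least $\lambda^2A$. So (11) improves to

$$\int_B(-\bar\theta)\,dA\le8\pi\left(1-\tfrac13\Lambda R^2\right).$$

Repeating Step 3 gives

$$S\le\frac{2\pi R\,M}{1-\Lambda R^2/3},\qquad M=E-\frac{\Lambda R^3}{6G}.\tag{24}$$

For a spherical body with a Schwarzschild–de Sitter exterior, $M$ is the usual mass parameter. The right side of (24) never exceeds $2\pi RE$, and it vanishes for round spheres in empty de Sitter space. It complements Bousso's D-bound [22], which is phrased in terms of the area of the cosmological horizon.

### D. Closing Thoughts

The unification sought in [6] can be achieved, provided the causal bound is replaced by the gradient bound. The Hubble bound comes from averaging (4) over directions. The Bekenstein bound comes from integrating it along a light cone, where the monotonicity formula (10) converts focusing into energy.

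These results have definite limits:

- They are conditional on (4) and on a classical energy condition. We have not derived either from quantum theory, and (19) fails for radiation colder than about $H$.
- Theorem 1 requires a cone that is smooth up to $B$, which excludes caustics caused by strong lensing. Its use of the Gauss–Bonnet theorem is specific to four dimensions.
- The examples in (ii) satisfy (4) along the generators, which is all that Theorem 1 assumes. We have not shown that the coefficients remain optimal when (4) is imposed in every null direction.
- For spherical systems with $2GE<R<4GE$, equations (8) and (12) give $S\le(A/4G)\,\Phi(1-2GE/R)$. We have not determined the best possible function in this range.
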